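\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\kk{\mathrm{k}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\rad{\operatorname{rad}}
\newcommand\Proj{\operatorname{Proj}}
\newcommand\cN{\mathcal N}
\newcommand\cP{\mathcal P}
\newcommand\cX{\mathcal X}
\newcommand\fp{\mathfrak p}
\newcommand\fq{\mathfrak q}
\newcommand\fm{\mathfrak m}

\title[Hochschild cohomology and representation type]{Periodic syzygies and the\\
Hochschild cohomology ring of\\
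algebras of finite and tame type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Snashall--Solberg conjecture for all algebras of finite
representation type over an algebraically closed field: the Hochschild
cohomology ring modulo nilpotence is finitely generated, of Krull dimension at
most one. The proof applies whenever the indecomposable summands of the syzygies
of the simple modules have bounded length. It also shows that the nilradical is
nilpotent, and that a power of the ideal of classes of positive degree is zero
or is a finite module over a polynomial ring in one variable.

For an arbitrary tame algebra we prove that the Krull dimension is at most two,
and that the projective curves defined by cohomology classes are rational.
Finally we show that the conjecture already fails for a domestic special
biserial algebra.
\end{abstract}

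\maketitle

\section{Introduction}
\label{sec:intro}

The Hochschild cohomology $H^*(A,A)$ of a finite dimensional algebra $A$ over a
field $\kk$ is a graded commutative ring, which acts on the extensions between
any two $A$-modules. This ring can be very large while having few non zero
products. Ames, Cagliero and Tirao \cite{ACT} found an extreme instance in
characteristic zero. If $A=\kk\Delta/(\Delta_N)$ is a truncated quiver algebra,
with $\Delta$ connected and not an oriented cycle, then every product of $N$
classes of positive degree vanishes.

Their proof rests on an explicit bimodule resolution, which is available because
the relations are paths. We show that nilpotence of this kind has a cause that
does not depend on a presentation of $A$. It suffices that the syzygies of the
simple modules break into summands of bounded length. Long products can then
survive only on periodic modules, and this forces strong finiteness properties
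on the ring.

Throughout the paper $\kk$ is algebraically closed, of any characteristic, and
$A$ is connected. We write $H=H^*(A,A)$ and $H^+=\bigoplus_{n\ge1}H^n$, and we
denote by $\cN$ the ideal generated by the homogeneous nilpotent elements.

\subsection{Earlier work}

Snashall and Solberg \cite{SS} used $H$ to define support varieties, and
conjectured that $H/\cN$ is always a finitely generated algebra. Green, Snashall
and Solberg proved this for self-injective algebras of finite representation
type \cite{GSS1} and for monomial algebras \cite{GSS2}. In both cases the Krull
dimension is at most one. For monomial algebras, Dotsenko, G\'elinas and Tamaroff
\cite{DGT} later established finite generation of the whole ring in the
Gorenstein case, and the product was studied further in \cite{ALOS}.

The conjecture is false in general, by an example of Xu \cite{Xu}. The survey
\cite{Sn} discusses this example and lists positive cases. Wang and Zhou
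\cite{WZ} have recently obtained a symmetric counterexample. As far as we know,
the conjecture was undecided both for arbitrary algebras of finite representation
type and for tame algebras.

That large cohomology forces wild representation type is an idea of Rickard
\cite{Ri2}. It was carried out with support varieties by Farnsteiner \cite{Fa},
Bergh and Solberg \cite{BS}, and Feldvoss and Witherspoon \cite{FW}. These three
papers treat self-injective algebras whose cohomology satisfies finite generation
conditions.

\subsection{The main results}

We say that $A$ has {\sl bounded syzygy type} if there is a bound for the lengths
of the indecomposable direct summands of the syzygies of its simple modules. The
syzygies themselves may grow exponentially. This class contains the algebras of
finite representation type, the monomial algebras, all other syzygy-finite
algebras, and the algebras whose simple modules have bounded Betti numbers.

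Our first result is proved in \S\ref{sec:ring}.

\begin{thm}
Let $A$ have bounded syzygy type; for instance, let $A$ have finite
representation type. Then:
\begin{enumerate}[(i)]
\item $H/\cN$ is finitely generated, of Krull dimension at most one.
\item The ideal $\cN$ is nilpotent.
\item Either $H^+$ is nilpotent, or some power of $H^+$ is a finitely generated
module over a polynomial subring $\kk[\eta]$ of $H$.
\item If $H^+$ is not nilpotent, then a syzygy of a simple module has a non
projective direct summand which is periodic and Gorenstein projective.
\end{enumerate}
\end{thm}

Part (i) contains the finite generation theorems of \cite{GSS1} and \cite{GSS2}
over an algebraically closed field. Parts (ii) and (iii) concern the ring $H$
itself. The proof makes no computation with a resolution. It combines the
Harada--Sai lemma with the following observation: if a Hochschild class induces a
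split epimorphism $\Omega^nY\to Y$ in the stable category, then it induces an
isomorphism.

The second result, proved in \S\ref{sec:tame}, needs neither self-injectivity nor
any finite generation hypothesis.

\begin{thm}
Let $A$ be tame. If $\eta_0,\dots,\eta_s\in H$ have the same positive even
degree, then each irreducible component of $\Proj\kk[\eta_0,\dots,\eta_s]$ is a
point or a rational curve. In particular $H/\cN$ has Krull dimension at most two.
\end{thm}

The third result, proved in \S\ref{subsec:example}, shows that the first one is
sharp in two ways. Finite type cannot be weakened to domestic type, and bounded
length cannot be weakened to linear growth.

\begin{thm}
There is a domestic special biserial algebra of dimension $22$ for which $H/\cN$
is not finitely generated. The lengths of the syzygies of its simple modules grow
at most linearly.
\end{thm}

We do not know whether, for every tame algebra, $\cN$ is nilpotent and $H$ has
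finitely many minimal primes.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Algebras and syzygies}

Let $J$ be the radical of $A$, let $\ell$ be the least integer with $J^\ell=0$,
and let $S=A/J$. Modules are finite dimensional right modules. The {\sl syzygy}
$\Omega M$ is the kernel of a projective cover of $M$. It defines an endofunctor
of the stable category, whose morphism spaces $\underline{\Hom}(M,N)$ consist of
homomorphisms modulo those that factor through a projective module. This is a
Krull--Schmidt category. If $Y$ is indecomposable and non projective, then
$\underline{\End}(Y)$ is local with residue field $\kk$.

A module $Y$ is {\sl periodic} if $\Omega^nY\simeq Y$ for some $n\ge1$. A
periodic module with $\Ext^j_A(Y,A)=0$ for all $j\ge1$ is Gorenstein projective,
since its periodic resolution extends to a totally acyclic complex.

\begin{definition}
Let $\cX$ be a set of representatives of the non projective indecomposable direct
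summands of the modules $\Omega^iS$, $i\ge0$. The algebra $A$ has {\sl bounded
syzygy type}, with bound $b\ge1$, if all modules in $\cX$ have length at most $b$.
\end{definition}

We shall use the Harada--Sai lemma \cite{HS} in the following form; see
\cite[Chapter VI]{ARS}.

\begin{lemma}\label{lemma:HS}
A composite of $2^b-1$ non invertible homomorphisms between indecomposable
modules of length at most $b$ is zero.
\end{lemma}

\subsection{Hochschild cohomology}

Since $A$ is connected, its center $H^0$ is local with residue field $\kk$. We
put $\fm=\rad H^0\oplus H^+$.

For each module $M$, the functor $M\otimes_A-$ gives a homomorphism of graded
algebras $H\to\Ext^*_A(M,M)$, $\eta\mapsto\eta_M$. For $\eta\in H^n$ and
$\xi\in\Ext^j_A(M,N)$ one has
\begin{equation}\label{eq:central}
\xi\,\eta_M=(-1)^{nj}\,\eta_N\,\xi.
\end{equation}
Thus $\Ext^*_A(M,N)$ is an $H$-module, and the standard isomorphism
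\begin{equation}\label{eq:coeff}
\Ext^*_A(M,N)\simeq H^*(A,\Hom_\kk(M,N))
\end{equation}
respects the action of $H$. We refer to \cite{SS} for these facts. The first part
of the next lemma is also well known \cite{GSS1,SS}.

\begin{lemma}\label{lemma:devissage}
\begin{enumerate}[(i)]
\item The kernel $\mathcal K$ of $H\to\Ext^*_A(S,S)$ satisfies $\mathcal K^\ell=0$.
\item Let $\eta$ have positive even degree and let $c\ge0$. If
$\eta^c\Ext^*_A(S,S)$ is a finitely generated $\kk[\eta]$-module, then so is
$\eta^{c\ell}H$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bimodules $J^i/J^{i+1}$ are semisimple, and every simple bimodule is a direct
summand of $\Hom_\kk(S,S)$. Filter $H$ by the images of $H^*(A,J^i)$. By
\eqref{eq:coeff}, each of the $\ell$ factors is a subquotient of a finite direct
sum of copies of $\Ext^*_A(S,S)$. As $\mathcal K$ annihilates this module, (i)
follows.

For (ii), consider the property of a $\kk[\eta]$-module $V$ that $\eta^cV$ is
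finitely generated. It passes to finite sums and to subquotients. Suppose that
$V'\subset V$ has it with exponent $c'$, and $V/V'$ with exponent $c$. Then
$\eta^cV\subset V_0+V'$ with $V_0$ finitely generated. Hence
$\eta^{c+c'}V\subset V_0+\eta^{c'}V'$ is finitely generated. Now use the
filtration.
\end{proof}

\section{Invertible classes and periodic modules}
\label{sec:periodic}

In this section there is no hypothesis on $A$.

\subsection{The action on the stable category}

A class $\xi\in\Ext^n_A(M,N)$ is represented by a homomorphism $\Omega^nM\to N$,
and two representatives differ by a map that factors through a projective module.
So $\xi$ determines $\bar\xi\in\underline{\Hom}(\Omega^nM,N)$. The Yoneda product
is given by $\overline{\xi\theta}=\bar\xi\circ\Omega^n\bar\theta$.

Let $\eta\in H^n$. Apply \eqref{eq:central} to a homomorphism $f:M\to N$, and to
the class in $\Ext^1_A(M,\Omega M)$ represented by the identity of $\Omega M$.
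This gives
\begin{equation}\label{eq:natural}
f\circ\bar\eta_M=\bar\eta_N\circ\Omega^nf,
\qquad
\Omega\bar\eta_M=(-1)^n\,\bar\eta_{\Omega M}.
\end{equation}
For a second homogeneous class $\theta$ it follows that
\begin{equation}\label{eq:product}
\overline{\eta\theta}_M=\bar\eta_M\circ\Omega^n\bar\theta_M
=\pm\,\bar\eta_M\circ\bar\theta_{\Omega^nM}.
\end{equation}
Finally, for $j\ge1$, multiplication by $\eta$ on $\Ext^j_A(M,N)$ is, up to sign,
the map
\begin{equation}\label{eq:action}
\bar\eta_M^{\,*}:\Ext^j_A(M,N)\to\Ext^j_A(\Omega^nM,N)=\Ext^{j+n}_A(M,N).
\end{equation}

We say that $\eta$ is {\sl invertible on} $M$ if $\bar\eta_M$ is an isomorphism
in the stable category, and that $\eta$ {\sl vanishes on} $M$ if $\bar\eta_M=0$.
By \eqref{eq:natural} both properties pass to direct sums, direct summands and
syzygies.

\begin{lemma}\label{lemma:split}
If $\bar\eta_M$ is a split epimorphism in the stable category, then $\eta$ is
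invertible on $M$.
\end{lemma}

\begin{proof}
Let $s:M\to\Omega^nM$ satisfy $\bar\eta_M\circ s=1$. By \eqref{eq:natural},
\[
s\circ\bar\eta_M=\bar\eta_{\Omega^nM}\circ\Omega^ns
=\pm\,\Omega^n(\bar\eta_M\circ s)=\pm1.
\]
So $\bar\eta_M$ also has a left inverse.
\end{proof}

\begin{lemma}\label{lemma:GP}
Let $Y$ be indecomposable and non projective. If a class $\eta$ of degree $n\ge1$
is invertible on $Y$, then $\Ext^j_A(Y,A)=0$ for all $j\ge1$ and
$\Omega^nY\simeq Y$. Thus $Y$ is periodic and Gorenstein projective.
\end{lemma}

\begin{proof}
For $j\ge1$, multiplication by $\eta$ is injective on $\Ext^j_A(Y,A)$ by
\eqref{eq:action}. It is also zero by \eqref{eq:central}, because
$\eta_A\in\Ext^n_A(A,A)=0$. This proves the first assertion.

We have $\Omega^nY\simeq Y\oplus P$ with $P$ projective. Let $Q$ be the
projective cover of $\Omega^{n-1}Y$. Since $\Ext^n_A(Y,P)=0$, the projection
$\Omega^nY\to P$ extends to $Q$. But $\Omega^nY\subset\rad Q$, so $P=\rad P$ and
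$P=0$.
\end{proof}

\subsection{The prime ideal of an indecomposable module}

For $Y$ indecomposable and non projective, let $\fp_Y^n$ be the set of classes in
$H^n$ which are not invertible on $Y$.

\begin{proposition}\label{prop:prime}
Each $\fp^n_Y$ is a subspace, and $\fp_Y=\bigoplus_n\fp_Y^n$ is a prime ideal of
$H$. There is a submonoid $\Sigma$ of $\mathbb N$ such that $H/\fp_Y$ is
isomorphic, as a graded algebra, to
\[
\kk[\Sigma]=\bigoplus_{n\in\Sigma}\kk\,t^n\subset\kk[t].
\]
\end{proposition}

\begin{proof}
Suppose that $\theta\in H^n$ is invertible on $Y$. Then $\fp^n_Y$ is the kernel of
the linear form which sends $\eta$ to the residue class of
$\bar\eta_Y\circ\bar\theta_Y^{-1}\in\underline{\End}(Y)$. Hence $\fp_Y^n$ is in
all cases a subspace of codimension at most one.

If $\eta$ and $\theta$ are homogeneous and invertible on $Y$, then so is
$\eta\theta$ by \eqref{eq:product}. Conversely, if $\eta\theta$ is invertible on
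$Y$, then $\bar\eta_Y$ is a split epimorphism, and $\eta$ is invertible on $Y$ by
Lemma \ref{lemma:split}. The same holds for $\theta$ by graded commutativity.

So $\fp_Y$ is an ideal and $H/\fp_Y$ is a graded domain. It is commutative, since
classes of odd degree square to zero unless the characteristic is two. Its
components have dimension at most one. Inverting its non zero homogeneous
elements therefore gives $\kk$ or a Laurent polynomial ring in one variable, and
the last assertion follows.
\end{proof}

Note that $\fp_Y\ne\fm$ exactly when some class of positive degree is invertible
on $Y$.

\subsection{Invertibility in families}

Let $\operatorname{mod}_d$ be the affine variety of $A$-module structures on
$\kk^d$.

\begin{lemma}\label{lemma:open}
Let $\eta\in H^n$ with $n\ge1$. There is an open subset $U$ of
$\operatorname{mod}_d$ such that, for each $Y\in\operatorname{mod}_d$ with
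$\Ext^1_A(Y,A)=0$, the class $\eta$ is invertible on $Y$ if and only if $Y\in U$.
\end{lemma}

\begin{proof}
Represent $\eta$ by a bimodule map $Z\to A$, where $Z$ is the $n$-th syzygy of
the bimodule $A$. Adding the multiplication map we get an exact sequence
\[
0\to K\to Z\oplus(A\otimes_\kk A)\to A\to0
\]
of bimodules which are projective as left modules. So for every $Y$ the sequence
\[
0\to Y\otimes_AK\to (Y\otimes_AZ)\oplus(Y\otimes_\kk A)\to Y\to0
\]
is exact. Its middle term is stably isomorphic to $\Omega^nY$, and the surjection
represents $\bar\eta_Y$.

A surjection which has a section in the stable category has a section. Hence, if
$\eta$ is invertible on $Y$, the sequence splits and $Y\otimes_AK$ is projective.
Conversely, if $Y\otimes_AK$ is projective and $\Ext^1_A(Y,A)=0$, then the
sequence splits and $\eta$ is invertible on $Y$.

It remains to see that $U=\{Y:Y\otimes_AK\text{ is projective}\}$ is open. Let
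$Q_\bullet\to K$ be a resolution by finitely generated free bimodules. It splits
as a complex of left modules, so $Y\otimes_AQ_\bullet$ is a free resolution of
$Y\otimes_AK$. The terms of $\Hom_A(Y\otimes_AQ_\bullet,S)$ are vector spaces
independent of $Y$, and the differentials depend polynomially on $Y$. The
vanishing of its first cohomology $\Ext^1_A(Y\otimes_AK,S)$ is therefore an open
condition, and this condition defines $U$.
\end{proof}

\section{Algebras of bounded syzygy type}
\label{sec:bounded}

In this section and the next one, $A$ has bounded syzygy type with bound $b$, and
$r=2^b-1$.

\subsection{Factoring long products}

\begin{lemma}\label{lemma:factor}
Let $\eta_1,\dots,\eta_r$ be homogeneous classes. In the stable category, the
morphism $\overline{\eta_1\cdots\eta_r}_S$ factors through a finite direct sum of
modules in $\cX$, on each of which at least one $\eta_i$ is invertible.
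\end{lemma}

\begin{proof}
Let $m_i$ be the degree of $\eta_1\cdots\eta_i$ and put $M_i=\Omega^{m_i}S$, so
that $M_0=S$. By \eqref{eq:product} our morphism is, up to sign, the composite
\[
M_r\xrightarrow{g_r}M_{r-1}\to\dots\to M_1\xrightarrow{g_1}M_0,
\qquad g_i=(\bar\eta_i)_{M_{i-1}}.
\]
Each $M_i$ is stably a direct sum of modules in $\cX$. Writing the $g_i$ as
matrices, we express the composite as a sum of terms, each of which contains a
composite of $r$ matrix entries. If none of these $r$ entries is invertible, the
term is zero by Lemma \ref{lemma:HS}.

Otherwise one of the entries, say $p\circ g_i\circ j:Y'\to Y$, is invertible.
Here $j$ is the inclusion of a summand of $M_i$, and $p$ is the projection onto a
summand of $M_{i-1}$. By \eqref{eq:natural} the morphism $p\circ g_i$ factors
through $(\bar\eta_i)_Y$, which is thus a split epimorphism. By Lemma
\ref{lemma:split} the class $\eta_i$ is invertible on $Y$, and the term factors
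through $Y$.
\end{proof}

\subsection{A Fitting decomposition}

\begin{proposition}\label{prop:fitting}
Let $\eta$ be a class of positive even degree $n$. In the stable category there
is a decomposition
\[
\Omega^{rn}S\simeq G\oplus N
\]
such that $\eta$ is invertible on $G$ and $\eta^r$ vanishes on $N$.
\end{proposition}

\begin{proof}
Put $\theta=\eta^r$, $m=rn$ and $M=\Omega^mS$. By Lemma \ref{lemma:factor} we
have $\bar\theta_S=\beta\circ\alpha$ with $\alpha:M\to G_0$ and $\beta:G_0\to S$,
where $\eta$ is invertible on $G_0$. Then $\theta$ is invertible on $G_0$ too.
Define
\[
\varepsilon=\Omega^m\beta\circ\bar\theta_{G_0}^{-1}\circ\alpha
\in\underline{\End}(M).
\]
Since $m$ is even, \eqref{eq:natural} gives
\[
\varepsilon\circ\bar\theta_M=\Omega^m\beta\circ\Omega^m\alpha
=\Omega^m\bar\theta_S=\bar\theta_M.
\]
The algebra $\underline{\End}(M)$ is finite dimensional. So it contains an
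idempotent $e$, which is a polynomial in $\varepsilon$ without constant term,
such that $e\varepsilon^j=\varepsilon^j$ for large $j$. Then
$e\bar\theta_M=e\varepsilon^j\bar\theta_M=\bar\theta_M$.

Let $G$ and $N$ be the images of $e$ and $1-e$. As $e$ factors through $G_0$, the
object $G$ is a direct summand of $G_0$, so $\eta$ is invertible on $G$. By
\eqref{eq:natural} we have $\bar\theta_M=\bar\theta_G\oplus\bar\theta_N$. Hence
$(1-e)\bar\theta_M=0$ says that $\bar\theta_N=0$.
\end{proof}

\begin{corollary}\label{coro:finite}
A class of positive degree is invertible on only finitely many modules in $\cX$.
\end{corollary}

\begin{proof}
Replacing the class $\eta$ by its square we may assume that its degree $n$ is
even. Let $Y\in\cX$ be a summand of $\Omega^{rn+i}S\simeq\Omega^iG\oplus\Omega^iN$,
$i\ge0$, on which $\eta$ is invertible. Since $\eta^r$ vanishes on $\Omega^iN$,
the module $Y$ is a summand of $\Omega^iG$. As $\Omega^nG$ is stably isomorphic
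to $G$, this leaves finitely many possibilities. The modules $\Omega^iS$ with
$i<rn$ contribute finitely many more.
\end{proof}

\subsection{Finiteness of the set of primes}

Let
\[
\cP=\{\fp_Y:\ Y\in\cX,\ \fp_Y\ne\fm\}.
\]

\begin{proposition}\label{prop:finite}
Only finitely many $Y\in\cX$ satisfy $\fp_Y\ne\fm$. In particular $\cP$ is finite.
\end{proposition}

\begin{proof}
Suppose not. Since the lengths are bounded, there are infinitely many such
modules $Y_1,Y_2,\dots$ of one dimension $d$. View them as points of
$\operatorname{mod}_d$. The closure of this set has an infinite irreducible
component $C$, and the points $Y_i$ which lie in $C$ are dense in $C$. Hence
every non empty open subset of $C$ contains infinitely many of them.

Say $Y_1\in C$. Choose a class $\eta$ of positive degree which is invertible on
$Y_1$, and let $U$ be the open set of Lemma \ref{lemma:open}. By Lemma
\ref{lemma:GP} we have $\Ext^1_A(Y_i,A)=0$ for all $i$. So $U$ contains $Y_1$,
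hence infinitely many $Y_i$, and $\eta$ is invertible on all of these. This
contradicts Corollary \ref{coro:finite}.
\end{proof}

\section{The Hochschild cohomology ring}
\label{sec:ring}

\begin{theorem}\label{Thm:bounded}
Let $A$ have bounded syzygy type with bound $b$.
\begin{enumerate}[(i)]
\item We have $\cN=\fm\cap\bigcap_{\fp\in\cP}\fp$. Every product of $2^b\ell$
nilpotent classes of positive degree is zero, and the ideal $\cN$ is nilpotent.
\item If $\cP$ is empty, then $(H^+)^{2^b\ell}=0$ and $H/\cN=\kk$.
\item If $\cP$ is not empty, then there are a non nilpotent class $\eta$ of
positive even degree and an integer $m\ge1$ such that $H/\cN$ and $(H^+)^m$ are
finitely generated $\kk[\eta]$-modules. Moreover $H/\cN$ is a subalgebra of
finite codimension in
\[
\prod_{\fp\in\cP}H/\fp\simeq\kk[\Sigma_1]\times\dots\times\kk[\Sigma_h],
\]
where $\Sigma_1,\dots,\Sigma_h$ are non zero submonoids of $\mathbb N$.
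\end{enumerate}
In all cases $H/\cN$ is a finitely generated algebra of Krull dimension at most
one.
\end{theorem}

Together with Lemma \ref{lemma:GP}, this gives the first theorem of the
introduction.

\begin{proof}
(i) Let $I=\fm\cap\bigcap_{\fp\in\cP}\fp$. This is an intersection of primes, so
$\cN\subset I$. Let $\eta_0,\eta_1,\dots,\eta_r\in I$ be homogeneous of positive
degree. None of them is invertible on any module in $\cX$. So
$\theta=\eta_1\cdots\eta_r$ vanishes on $S$, by Lemma \ref{lemma:factor}. This
means that a representative of $\theta_S$ factors through a projective module
$P$. Thus $\theta_S=f\xi$ with $\xi\in\Ext^*_A(S,P)$ and $f\in\Hom_A(P,S)$. Since
$(\eta_0)_P=0$, we obtain
\[
(\eta_0\theta)_S=f\,(\eta_0)_P\,\xi=0.
\]
Hence $(I\cap H^+)^{2^b}\subset\mathcal K$, and $(I\cap H^+)^{2^b\ell}=0$ by
Lemma \ref{lemma:devissage}. Now $I$ is the sum of this ideal and of the
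nilpotent ideal generated by $\rad H^0$. So $I$ is nilpotent and $I=\cN$.

(ii) In this case $\cN=\fm$, and the claim follows from (i).

(iii) Let $\cP=\{\fp_1,\dots,\fp_h\}$, which is finite by Proposition
\ref{prop:finite}. By (i) and Proposition \ref{prop:prime}, the algebra $H/\cN$
embeds in $\prod_i\kk[\Sigma_i]$. A non zero homogeneous prime of $\kk[\Sigma_i]$
contains all monomials of positive degree, so there are no inclusions among the
$\fp_i$. We can therefore choose homogeneous classes $\xi_i$ of positive degree
with $\xi_i\notin\fp_i$ and $\xi_i\in\fp_j$ for $j\ne i$. Taking powers, we may
assume that they have the same even degree.

The image of $H/\cN$ contains $\prod_i\xi_i\kk[\Sigma_i]$, so it has finite
codimension. The class $\eta=\xi_1+\dots+\xi_h$ lies in no $\fp_i$. Each
$\kk[\Sigma_i]$ is then a finitely generated $\kk[\eta]$-module, and hence so is
$H/\cN$.

Apply Proposition \ref{prop:fitting} to $\eta$, and let $n$ be its degree. There
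is an isomorphism of $\kk[\eta]$-modules
\[
\Ext_A^{>rn}(S,S)\simeq\Ext^{\ge1}_A(G,S)\oplus\Ext^{\ge1}_A(N,S).
\]
By \eqref{eq:action}, the first summand is generated over $\kk[\eta]$ by its
components of degrees $1,\dots,n$, and the second one is annihilated by $\eta^r$.
So $\eta^r\Ext^*_A(S,S)$ is finitely generated over $\kk[\eta]$. By Lemma
\ref{lemma:devissage} the same holds for $\eta^{r\ell}H$.

Finally, $H/(\cN+\eta H)$ is finite dimensional, so some power of $H^+$ is
contained in $\cN+\eta H$. As $\cN$ is nilpotent, a higher power $(H^+)^m$ is
contained in $\eta^{r\ell}H$. It is therefore finitely generated over
$\kk[\eta]$.
\end{proof}

\section{Tame algebras}
\label{sec:tame}

We construct an indecomposable module whose support is the generic point of a
given component, and then compare fields of definition. Cutting down supports by
extensions attached to cohomology classes is a standard device, due to Carlson
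for groups; see \cite{EHSST} for Hochschild classes. Realizing a generic point as
a closed point over a larger field is a technique from \cite{BIKP}. The
difference here is that the $\Ext$ modules need not be finitely generated.

\subsection{Fields of definition}

Recall that $A$ is {\sl tame} if for each $d$ there are finitely many
$\kk[t]$-$A$-bimodules $N_j$, free of finite rank over $\kk[t]$, such that every
indecomposable module of dimension at most $d$ is isomorphic to some
$N_j/(t-\lambda)N_j$ with $\lambda\in\kk$. The finitely many exceptions that are
often allowed can be included by adding constant families.

For a field extension $F$ of $\kk$ we write $A_F=F\otimes_\kk A$ and
$S_F=F\otimes_\kk S$.

\begin{lemma}\label{lemma:descent}
Let $A$ be tame and let $L\supset\kk$ be algebraically closed. Every
indecomposable $A_L$-module is isomorphic to $L\otimes_FM$, where $F=\kk(\lambda)$
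for some $\lambda\in L$ and $M$ is an $A_F$-module.
\end{lemma}

\begin{proof}
Fix $d$. Each sequence $N_{j_1},\dots,N_{j_a}$ of non zero bimodules of total rank
$d$ defines a morphism $GL_d\times\mathbb A^a\to\operatorname{mod}_d$, by taking
the direct sum of the specializations and changing the basis. These finitely many
morphisms are jointly surjective on $\kk$-points. By Chevalley's theorem they are
jointly surjective as morphisms of schemes, and so also on $L$-points. An
indecomposable $A_L$-module of dimension $d$ is thus isomorphic to
$L\otimes_{\kk[t]}N_j$ for some $j$ and some map $t\mapsto\lambda\in L$.
\end{proof}

\subsection{A module supported at a generic point}

Let $\eta_0,\dots,\eta_s\in H^n$, with $n$ positive and even, and let
$X=\Proj\kk[\eta_0,\dots,\eta_s]\subset\mathbb P^s$. Let $V$ be an irreducible
component of $X$, with its reduced structure. We may assume that $\eta_0$ does
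not vanish identically on $V$. Let $L$ be an algebraic closure of the function
field $\kk(V)$, and let $x_i\in L$ be the function $\eta_i/\eta_0$ on $V$.

For a field extension $F$ of $\kk$ and an $A_F$-module $M$, put
\[
W(M)=\Ext^*_{A_F}(M,S_F)[\eta_0^{-1}].
\]
We forget the grading and regard $W(M)$ as a module over the polynomial ring
$F[u_1,\dots,u_s]$, where $u_i$ acts as $\eta_i/\eta_0$. This construction
commutes with direct sums and with extensions of $F$.

\begin{proposition}\label{prop:generic}
There is an indecomposable $A_L$-module $M$ such that $W(M)\ne0$ and each
$u_i-x_i$ acts nilpotently on $W(M)$.
\end{proposition}

\begin{proof}
Number the classes so that $x_1,\dots,x_e$ is a transcendence basis of $\kk(V)$.
Put $M_0=S_L$ and $\zeta_i=\eta_i-x_i\eta_0$. Define $M_i$ inductively by the
extension
\[
0\to M_{i-1}\to M_i\to\Omega^{n-1}M_{i-1}\to0
\]
corresponding to $(\zeta_i)_{M_{i-1}}$. In the long exact sequence of
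$\Ext^*_{A_L}(-,S_L)$ the connecting map is, up to sign, multiplication by
$\zeta_i$. All its maps commute with classes of even degree. Inverting $\eta_0$
makes the low degrees irrelevant, and gives an exact sequence of
$L[u_1,\dots,u_s]$-modules
\begin{equation}\label{eq:koszul}
0\to\operatorname{coker}(u_i-x_i)\to W(M_i)\to\ker(u_i-x_i)\to0,
\end{equation}
where the kernel and cokernel are taken on $W(M_{i-1})$. By induction every
$u_i-x_i$ acts nilpotently on $W(M_s)$. It suffices to prove that $W(M_s)\ne0$,
for then a suitable indecomposable summand of $M_s$ will do.

Let $W=W(S)$ and $R_i=\kk[u_1,\dots,u_i]$. Regard $L$ as an $R_i$-algebra by
$u_j\mapsto x_j$. It is flat over $R_i$ for $i\le e$. We claim that
\[
W(M_i)\simeq W\otimes_{R_i}L\qquad\text{for }0\le i\le e.
\]
This is clear for $i=0$. For $1\le i\le e$, flatness shows that the sequence
\[
0\to L[u_i]\xrightarrow{u_i-x_i}L[u_i]\to L\to0
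\]
stays exact on applying $W\otimes_{R_i}-$. So $u_i-x_i$ is injective on
$W\otimes_{R_{i-1}}L$, with cokernel $W\otimes_{R_i}L$. The claim follows by
induction from \eqref{eq:koszul}.

Now $W$ is an $R_s$-algebra. Let $\mathfrak b$ be the kernel of $R_s\to W$. Since
$\mathcal K$ is nilpotent, the zero set of $\mathfrak b$ is the open part
$\eta_0\ne0$ of $X$. So $V$ corresponds to a minimal prime $\fq$ over
$\mathfrak b$. By flatness, $W(M_e)$ is a module over the ring
$C=(R_s/\mathfrak b)\otimes_{R_e}L$ which contains a copy of $C$.

Let $K$ be the fraction field of $R_e$, and let
$D=(R_s/\mathfrak b)\otimes_{R_e}K$. The prime $\fq D$ is minimal. It is also
maximal, because $\kk(V)$ is algebraic over $K$. Hence $\fq D$ is the prime of a
local direct factor of $D$ which is finite dimensional over $K$. As
$C=D\otimes_KL$, the local ring of $C$ at the point $x=(x_1,\dots,x_s)$ is non
zero and artinian. Therefore the localization $W(M_e)_x$ is non zero, and every
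$u_j-x_j$ acts nilpotently on it.

These two properties pass from $W(M_{i-1})_x$ to $W(M_i)_x$ by \eqref{eq:koszul},
since a nilpotent operator on a non zero module has non zero kernel. Thus
$W(M_s)\ne0$.
\end{proof}

\subsection{The components}

\begin{theorem}\label{Thm:tame}
Let $A$ be tame and let $\eta_0,\dots,\eta_s\in H$ have the same positive even
degree. Then every irreducible component $V$ of $\Proj\kk[\eta_0,\dots,\eta_s]$
is a point or a rational curve. The Krull dimension of $H/\cN$ is at most two.
\end{theorem}

\begin{proof}
Let $M$ be the module of Proposition \ref{prop:generic}. By Lemma
\ref{lemma:descent} we have $M\simeq L\otimes_FM'$ with $F=\kk(\lambda)$, and so
$W(M)\simeq L\otimes_FW(M')$. The minimal polynomial of $u_i$ on $W(M)$ is
$(T-x_i)^{a_i}$ for some $a_i\ge1$. Minimal polynomials are unchanged by field
extension, so this polynomial has coefficients in $F$.

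Thus each $x_i$ is purely inseparable over $F$. There is then an integer $q$,
equal to $1$ or to a power of the characteristic, such that
\[
\kk(V)^q=\kk(x_1^q,\dots,x_s^q)\subset\kk(\lambda).
\]
By L\"uroth's theorem $\kk(V)^q=\kk(v)$ for some $v$, possibly in $\kk$. Hence
$\kk(V)=\kk(v^{1/q})$, which proves the first assertion.

Given three homogeneous classes of positive degree, suitable powers of them have
the same even degree. The scheme they define is not $\mathbb P^2$, so the classes
are algebraically dependent in $H/\cN$. The minimal primes of this graded ring
are homogeneous. The quotient by each of them therefore has transcendence degree
at most two, and so Krull dimension at most two.
\end{proof}

\section{Applications}
\label{sec:applications}

\subsection{Classes of algebras of bounded syzygy type}

An algebra is {\sl syzygy-finite} if, for some $d$, the $d$-th syzygies of all its
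modules have only finitely many indecomposable summands up to isomorphism.

\begin{corollary}\label{coro:classes}
Theorem \ref{Thm:bounded}, and in particular the Snashall--Solberg conjecture,
holds in each of the following cases.
\begin{enumerate}[(i)]
\item $A$ has finite representation type.
\item $A$ is syzygy-finite.
\item The simple $A$-modules have bounded Betti numbers.
\end{enumerate}
If in addition every Gorenstein projective module is projective, then $H^+$ is
nilpotent.
\end{corollary}

\begin{proof}
In cases (i) and (ii) the set $\cX$ is finite. In case (iii) the modules
$\Omega^iS$ have bounded length. The last assertion follows from Lemma
\ref{lemma:GP} and Theorem \ref{Thm:bounded}(ii).
\end{proof}

For a monomial algebra, $\Omega^iS$ is for $i\ge1$ a direct sum of right ideals
generated by paths \cite{ZH}, so one may take $b=\dim A$. Its indecomposable non
projective Gorenstein projective modules are the ideals generated by the perfect
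paths of \cite{CSZ}. So the number of perfect paths bounds the size of $\cP$, and
$H^+$ is nilpotent when there are none. For truncated quiver algebras our general
exponent is, of course, much larger than the exponent $N$ of \cite{ACT}.

\subsection{A dichotomy}

Let $\mathcal D$ be the idempotent completion of the singularity category of $A$,
that is, of the bounded derived category modulo perfect complexes. We call
$\mathcal D$ {\sl connected} if it is not a product of two non zero triangulated
categories.

\begin{theorem}\label{Thm:dichotomy}
Let $A$ have bounded syzygy type. If $H^+$ is not nilpotent, then $\mathcal D$
has a non zero direct factor generated by a periodic Gorenstein projective
module. If $\mathcal D$ is connected, then either $H^+$ is nilpotent, or both $H$
and $\Ext^*_A(S,S)$ are finitely generated modules over a polynomial subring
$\kk[\eta]$ of $H$.
\end{theorem}

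\begin{proof}
Assume that $H^+$ is not nilpotent. Take $\eta$ as in the proof of Theorem
\ref{Thm:bounded}(iii), and take $G$ and $N$ as in Proposition
\ref{prop:fitting}, without projective summands. The class $\eta$ is invertible
on a periodic module in $\cX$, so $\eta^r$ vanishes on no syzygy of $S$. Hence
$G\ne0$. By Lemma \ref{lemma:GP} the module $G$ is periodic and Gorenstein
projective, and so it is non zero in $\mathcal D$.

The ring $H$ acts centrally on $\mathcal D$. There $\eta$ acts invertibly on $G$
and nilpotently on $N$, so there are no non zero morphisms between shifts of $G$
and shifts of $N$ in either direction. Since $G\oplus N$ is a shift of the
generator $S$, the category $\mathcal D$ is the product of the thick
subcategories generated by $G$ and by $N$.

If $\mathcal D$ is connected, then $N$ has finite projective dimension. So
$\Ext^*_A(S,S)$ is finitely generated over $\kk[\eta]$, and Lemma
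\ref{lemma:devissage} with $c=0$ gives the same for $H$.
\end{proof}

\subsection{A domestic counterexample}
\label{subsec:example}

We use the mechanism behind Xu's example \cite{Xu,Sn}: adding one vertex forces
all classes to vanish at one point of a curve. The new feature is that this can
be done within the class of domestic algebras. Let $A$ be given by the quiver
\[
\xymatrix@C=14mm{
0\ar[r]^{c} & 2\ar[dr]^{a_2} & \\
1\ar[ur]^{a_1}\ar[dr]_{b_1} & & 4\ar@<-.5ex>[ll]_{a_3}\ar@<.5ex>[ll]^{b_3} \\
& 3\ar[ur]_{b_2} &
}
\]
with paths composed from left to right, and by the relations
\begin{gather*}
ca_2=a_2b_3=b_2a_3=a_3b_1=b_3a_1=0,\\
a_1a_2a_3=b_1b_2b_3,\qquad a_3a_1a_2=b_3b_1b_2,
\end{gather*}
together with all paths of length four. The projective modules at the vertices
$0,1,2,3,4$ have dimensions $2,6,4,4,6$.

\begin{theorem}\label{Thm:example}
The algebra $A$ is special biserial and domestic, and the lengths of the syzygies
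of its simple modules grow at most linearly. The algebra $H^*(A,A)/\cN$ is not
finitely generated.
\end{theorem}

\begin{proof}
(A) {\sl Representation type.}
The relations show that $A$ is special biserial. The projective modules at $1$
and $4$ are injective. All other indecomposable modules are modules over the
string algebra obtained by factoring out the socles of these two, so they are
string or band modules \cite{BR}.

A band cannot contain $c$, since no other arrow meets the vertex $0$. So each
maximal directed piece of a band starts and ends in $\{1,4\}$, and is therefore
one of $a_1a_2$, $b_1b_2$, $a_3$, $b_3$. Up to rotation and inversion, the only
bands are $(a_1a_2)(b_1b_2)^{-1}$ and $a_3b_3^{-1}$. Hence $A$ is domestic.

\medskip\noindent
(B) {\sl The algebra without the vertex $0$.}
Let $B$ be the algebra obtained by deleting $0$, and write $H(B)=H^*(B,B)$. Then
$B$ is the trivial extension of the path algebra with arrows $a_1,a_2,b_1,b_2$.
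Reflection at the sink $4$ turns this quiver into a square with alternating
orientation. By \cite{Ri1}, $B$ is derived equivalent to the trivial extension
$B'$ of the path algebra of that square.

The algebra $B'$ has vertices $i\in\mathbb Z/4$, arrows $x_i:i\to i+1$ and
$y_i:i\to i-1$, and relations $x^2=y^2=xy-yx=0$, where $x=\sum x_i$ and
$y=\sum y_i$. These relations form a quadratic Gr\"obner basis, so $B'$ is
Koszul. Its Koszul dual $E$ has the same quiver and the relation $xy+yx=0$, which
becomes $xy=yx$ when $x_i$ is replaced by $(-1)^ix_i$. So $E$ has basis
$e_ix^ay^b$, and it is a finitely generated module over its graded center
\[
Z=\kk[x^4,xy,y^4].
\]
For a Koszul algebra, the image of Hochschild cohomology in the Koszul dual is
the graded center \cite{BGSS}. The kernel is nilpotent by Lemma
\ref{lemma:devissage}.

Derived equivalent algebras are related by a standard equivalence. This induces
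an isomorphism of their Hochschild cohomology rings, compatible with the actions
on the derived categories \cite{Ri3,KPS}. We obtain a surjection $\pi:H(B)\to Z$
with nilpotent kernel. Let $R\subset H(B)$ be generated by homogeneous lifts of
$x^4$, $xy$ and $y^4$. The simple $B'$-modules generate the bounded derived
category, and $E$ is finitely generated over the noetherian ring $R$. It follows
that $\Ext^*_B(M,N)$ is a finitely generated $R$-module for all $B$-modules $M$
and $N$. As $R$ has Krull dimension two, Betti numbers over $B$ grow at most
linearly.

Let $T$ be the simple module at $2$. Projective $B$-modules are projective over
$A$, and $T$ is the syzygy of the simple module at $0$. This proves the assertion
on growth.

\medskip\noindent
(C) {\sl The annihilator of $T$.}
From the relations,
\[
\Omega T\simeq a_2B,\qquad \Omega^2T\simeq b_3B,\qquad
\Omega^3T\simeq a_1B,\qquad \Omega^4T\simeq T.
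\]
So $\Ext^*_B(T,T)$ is infinite dimensional, with components of bounded dimension.
Let $\mathfrak a$ be the kernel of $H(B)\to\Ext^*_B(T,T)$, and let
$I=\pi(\mathfrak a)$. This is a homogeneous ideal of $Z$ with zero constant part.

The components of $H(B)/\mathfrak a$ have bounded dimension, while those of $Z$
do not. Hence $I\ne0$. Since $\Ext^*_B(T,T)$ is infinite dimensional and finitely
generated over $R$, one of the three generators of $R$ is not nilpotent modulo
$\mathfrak a$. As $\ker\pi$ is nilpotent, $Z/I$ is infinite dimensional.

\medskip\noindent
(D) {\sl The cohomology of $A$.}
The algebra $A$ is the one point extension of $B$ by $T$. Happel's long exact
sequence \cite{Ha} contains, for $n\ge1$, the segments
\[
H^n(A,A)\to H^n(B,B)\to\Ext^n_B(T,T).
\]
By \cite{GMS}, the first maps form a homomorphism of rings, and the second ones
are, up to sign, the maps $\eta\mapsto\eta_T$. So the image of $H^*(A,A)$ in $Z$
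is $C=\kk\oplus I$. Being a domain, $C$ is a quotient of $H^*(A,A)/\cN$.

Suppose that $C$ is finitely generated, hence noetherian, and choose $0\ne z\in I$.
Then $Z\simeq zZ\subset C$ is a finitely generated $C$-module. So $Z/I$ is finite
dimensional over $C/I=\kk$, contradicting (C). Therefore $H^*(A,A)/\cN$ is not
finitely generated.
\end{proof}

The algebra $B$ is tame and has $H(B)/\cN\simeq Z$, so the bound two in Theorem
\ref{Thm:tame} is attained.

\end{document}
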